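\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{sort&compress}
\allowdisplaybreaks

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\tO}{\tilde{\Omega}_h}
\newcommand{\tG}{\tilde{\Gamma}_h}
\newcommand{\tn}{\tilde{\bs{n}}}
\newcommand{\tx}{\tilde{\bs{x}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\avg}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newdefinition{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{Energy-stable shifted boundary corrections of arbitrary order\\
for hyperbolic systems on Cartesian staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known polynomial corrections for embedded boundaries can make discontinuous Galerkin discretizations of hyperbolic systems unstable on a Cartesian staircase, and the existence of stable high-order corrections was recently posed as an open question.
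We construct such corrections for linear symmetric hyperbolic systems with constant coefficients and dissipative or conservative boundary conditions, in any dimension $d\ge2$ and for any polynomial degree $k$.
Only the flux on the staircase is modified.
We prove that an energy is non-increasing, that explicit time steps of size $O(h)$ are stable, and that the error is $O(h^{k+1/2})$.
The results hold on the usual staircase of every bounded analytic domain, and on every bounded Lipschitz domain once some cells near the boundary are discarded.
Each correction couples several cells, and we show that a single cell cannot suffice at high order.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Embedded boundary methods replace the generation of a body-fitted grid by a special treatment of the boundary on a Cartesian grid.
For discontinuous Galerkin (DG) discretizations, one family of methods integrates over the cut cells and then stabilizes them.
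Examples are cell merging and aggregation~\cite{JL,BVM,Liu}, ghost penalties~\cite{GSM}, state redistribution~\cite{TWC} and the domain-of-dependence stabilization~\cite{Birke,Petri}.

A second family discards the cut cells and leaves the scheme untouched on the remaining ones.
The geometry enters only through a corrected exterior state, or \emph{ghost state}, on the surrogate boundary.
The principle goes back to the boundary value corrections of~\cite{BDT}.
It underlies the Shifted Boundary Method (SBM)~\cite{MS,ACS}, which was applied to waves in~\cite{Song}, as well as its polynomial correction form~\cite{CGLR}, the reconstruction for off-site data (ROD)~\cite{Costa} and the inverse Lax--Wendroff procedure~\cite{TS}.

For hyperbolic problems, the high-order stability theory of this second family is essentially one-dimensional~\cite{LSZ,C1,C2}.
Ciallella~\cite{C3} recently found that it does not carry over to two dimensions.
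For the slip wall of linear acoustics, all the SBM and ROD corrections he tested have growing modes, even on a tilted straight wall.
He therefore replaced the staircase by a polygon with vertices on the wall, following the Gap-SBM~\cite{Gap}.
The resulting method modifies the mass matrices and volume terms of the boundary cells.
It is energy stable on straight walls, but retains energy production terms on curved ones.
The introduction of~\cite{C3} leaves open whether there are stable high-order polynomial corrections that keep the Cartesian faces as surrogate boundary.

We answer this question affirmatively, using an idea from the penalty-free SBM of Collins, Lozinski and Scovazzi~\cite{CLS}, which concerns elliptic problems.
The idea is that a complete Taylor shift evaluates a polynomial outside its element, so that a shifted method can be read as an exactly consistent Galerkin method.
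Like~\cite{CLS}, which builds on~\cite{Burman}, we pair the consistency terms antisymmetrically, with no penalty needed to dominate them.
Antisymmetry requires shifting the test function too, whereas a flux only sees its trace.
The new observation is that \emph{on a staircase, traces are enough}: a polynomial of degree $N$ is determined by its values on faces that lie in $N+1$ distinct hyperplanes.
We thus shift polynomials fitted to traces alone.

The resulting ghost state is a single polynomial on each patch of faces.
We show that the scheme is equivalent to an aggregated DG method in the spirit of~\cite{JL,BVM,C3}, with an extension operator that depends only on traces.
From there the error analysis follows classical lines~\cite{JP,EG}.
The main results are as follows.
\begin{enumerate}
\item The scheme is energy stable without any growth, admits time steps $\Delta t\le ch$ for every position of the grid, and converges with order $k+1/2$ (Theorems~\ref{thm:stab} and~\ref{thm:conv}).
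Curved slip walls are included.
\item Suitable patches exist on the usual staircase of every analytic domain (Theorem~\ref{thm:smooth}).
They have $O(1)$ cells, except near the points where the boundary is tangent to a grid plane.
On Lipschitz domains, patches of $O(1)$ cells exist everywhere, after deactivating some cells within a distance $O(h)$ of the boundary (Theorem~\ref{thm:lip}).
\item On the domains of Theorem~\ref{thm:smooth}, there is a variant whose coefficients are computed on the staircase from the closest-point map, without constructing cut cells (Theorem~\ref{thm:rays}).
\item Corrections that use only the boundary cell are unstable for large $k$, however they are chosen, already in one dimension (Proposition~\ref{prop:one}).
\end{enumerate}

The rest of the article proceeds as follows.
Section~\ref{sec:prelim} fixes the geometry and explains the strategy; Section~\ref{sec:lin} defines and analyzes the correction for linear systems; Section~\ref{sec:euler} gives an entropy-stable version for the Euler equations; and Section~\ref{sec:summary} collects the conclusions and limitations.

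\section{Preliminaries}\label{sec:prelim}

\subsection{The surrogate domain, the gap and the patches}\label{sec:geom}

Let $\Om\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\G$ and outward normal $\bs n$.
Cover $\mathbb R^d$ by a Cartesian grid of closed cubes of side $h$, with arbitrary origin.
Some of the cells contained in $\Om$ are declared \emph{active}, and all other cells are \emph{inactive}.
The active cells form the surrogate domain $\tO$, whose boundary $\tG$ consists of \emph{surrogate faces} and has outward normal $\tn$.
If every cell contained in $\Om$ is active, we call $\tG$ the \emph{standard staircase}.

The \emph{layer} consists of the active cells that have a surrogate face and the inactive cells that meet $\Om$.
We partition it into sets of cells $\omega_a$, called \emph{patches}, and define:
\begin{itemize}
\item $\Sigma_a$, the union of the surrogate faces of the active cells of $\omega_a$;
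\item $G_a$, the intersection of $\Om$ with the inactive cells of $\omega_a$;
\item $\G_a$, the set of $\bs x\in\G$ such that $\bs x-\epsilon\bs n\in G_a$ for all small $\epsilon>0$;
\item $I_{ab}$, for $a\ne b$, the part in $\Om$ of the faces that separate a cell of $\omega_a$ from a cell of $\omega_b$, the two cells not being both active. Its normal $\bs\nu_{ab}$ points from $\omega_a$ to $\omega_b$.
\end{itemize}
Up to null sets, the $\Sigma_a$, $G_a$ and $\G_a$ partition $\tG$, the gap $\Om\setminus\tO$ and $\G$, respectively.
For any $C^1$ vector field $\bs F$,
\begin{equation}\label{eq:div}
\int_{G_a}\nabla\cdot\bs F=\int_{\G_a}\bs F\cdot\bs n-\int_{\Sigma_a}\bs F\cdot\tn+\sum_{b\ne a}\int_{I_{ab}}\bs F\cdot\bs\nu_{ab}\;.
\end{equation}
This is the divergence theorem on $G_a$.
A face between an active cell of $\omega_a$ and an inactive cell of $\omega_b$ does not bound $G_a$, but it appears in both of the last two terms and cancels.

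\subsection{General strategy}

Let $\cP^N$ denote the polynomials of total degree at most $N$.
The Taylor shift along a vector $\bs\delta$ is exact on this space:
\begin{equation}\label{eq:shift}
\mathsf S^N_{\bs\delta}q(\tx):=\sum_{i=0}^N\frac{(\bs\delta\cdot\nabla)^iq(\tx)}{i!}=q(\tx+\bs\delta)\;,\qquad q\in\cP^N .
\end{equation}
The corrections studied in~\cite{C1,C2,C3} apply it to the polynomial of the boundary cell.
We first show that no correction of this kind works at every order.

Consider $\partial_tu+\partial_xu=0$ in one dimension, with $h=1$.
The first active cell is $[0,1]$, the datum $u_D$ is given at $x=-\delta<0$, and the upwind flux is used at $x=1$.
Suppose that the flux at $x=0$ is a linear function of $u_D$ and of the cell polynomial $u_h\in\cP^k$, and that it equals $u_h(0)$ whenever $u_h(-\delta)=u_D$.
It must then have the form
\begin{equation}\label{eq:onecell}
u_h(0)+\kappa\,\big(u_D-u_h(-\delta)\big)\;,\qquad\kappa\in\mathbb R .
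\end{equation}
The SBM corresponds to $\kappa=1$ and the ROD variants to other values~\cite{C2}, while $\kappa=0$ ignores the datum.

\begin{prop}\label{prop:one}
Let $k>12(1+1/\delta)$, or let $k=6$ and $\delta$ be sufficiently close to $1$.
Then, for every $\kappa\ne0$, the DG scheme with the flux~\eqref{eq:onecell} has an eigenvalue with positive real part.
\end{prop}

\begin{proof}
Let $K\in\cP^k$ satisfy $\int_0^1Kv=v(0)$ for all $v\in\cP^k$.
It is orthogonal to $\cP^{k-1}$ for the weight $x$, so it has $k$ zeros $x_i\in(0,1)$, and $K(0)>0$.
For $u_D=0$, the first cell evolves autonomously by $\partial_tu_h=-u_h'-\kappa\,u_h(-\delta)K$.
This is a rank-one perturbation of a nilpotent operator, with characteristic polynomial
\[
s^{k+1}+\kappa\sum_{j=0}^kc_js^{k-j}\;,\qquad c_j=(-1)^jK^{(j)}(-\delta)>0 .
\]
Suppose that all its zeros satisfy $\mathrm{Re}\,s\le0$.
By the Hermite--Biehler theorem~\cite[Ch.~XV]{Gant}, the even and odd parts of a real polynomial with all zeros in the open left half-plane vanish only on the imaginary axis.
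By continuity, the same holds for the closed half-plane, for any part that is not identically zero.
Hence $c_0y^\mu+c_2y^{\mu-1}+c_4y^{\mu-2}+\cdots$, with $\mu=\lfloor k/2\rfloor$, has only real zeros, and Newton's inequality gives
\begin{equation}\label{eq:newton}
(\mu-1)\,c_2^2\ge2\mu\,c_0c_4 .
\end{equation}

Set $z_i=1/(x_i+\delta)\le1/\delta$ and $\sigma=\sum_iz_i\ge k/(1+\delta)$.
The ratio $c_j/c_0$ is the sum of $z_{i_1}\cdots z_{i_j}$ over ordered tuples of distinct indices.
If $k>12(1+1/\delta)$, then $\delta\sigma>12$, and
\[
\frac{c_2}{c_0}\le\sigma^2,\qquad
\frac{c_4}{c_0}\ge\prod_{i=0}^3\Big(\sigma-\frac i\delta\Big)\ge\sigma^4\Big(1-\frac6{\delta\sigma}\Big)>\frac{\sigma^4}2 ,
\]
which contradicts~\eqref{eq:newton}.
For $k=6$,
\[
K(-\delta)/7=7+168\delta+1260\delta^2+4200\delta^3+6930\delta^4+5544\delta^5+1716\delta^6 .
\]
At $\delta=1$ this gives $(c_0,c_2,c_4)=7\,(19825,\,273240,\,1449360)$.
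Thus $c_2^2<3c_0c_4$ near $\delta=1$, which again contradicts~\eqref{eq:newton}.
\end{proof}

On a grid of size $h$, the growth rate is proportional to $1/h$.
We will therefore shift a polynomial fitted to the trace of $u_h$ on a whole patch $\Sigma_a$.
This polynomial satisfies neither the equation in $G_a$ nor the boundary condition on $\G_a$.
Its residual, tested with the polynomial fitted to the trace of a test function, is a functional of that trace, and can be returned to the scheme through the ghost state.

\subsection{General notation}

We write $(\cdot,\cdot)_\omega$ and $\avg{\cdot,\cdot}_\gamma$ for the $L^2$ products on volumes and surfaces, $\|\cdot\|_\omega$ and $\|\cdot\|_\gamma$ for the norms, and $|\omega|$, $|\gamma|$ for the measures.
Polynomial spaces are understood componentwise.
On a surface with normal $\bs\nu$ pointing from the side $-$ to the side $+$, we set $[v]=v^--v^+$ and $\{v\}=(v^-+v^+)/2$.
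The constants $c,C>0$ may depend on $\Om$, on the polynomial degrees, on the coefficients of the problem and of the flux, and on the constant $C_0$ below.
They never depend on $h\le1$ or on the position of the grid.

\section{A shifted boundary correction for symmetric hyperbolic systems}\label{sec:lin}

Let $A_1,\dots,A_d$ be constant symmetric matrices, $\cA=\sum_iA_i\partial_i$ and $A_{\bs\nu}=\sum_i\nu_iA_i$.
Consider the problem
\begin{subequations}\label{eq:pde}
\begin{align}
\partial_tu+\cA u&=f&&\text{in }\Om ,\\
(B-A_{\bs n})(u-u_D)&=0&&\text{on }\G ,
\end{align}
\end{subequations}
where, following Friedrichs~\cite{Fr}, $B$ is a bounded Borel matrix field with $B+B^T\ge0$.
Characteristic inflow conditions correspond to $B=|A_{\bs n}|:=(A_{\bs n}^2)^{1/2}$.
In acoustics, $u=(p,\bs v)$ and $A_{\bs n}u=(\bs v\cdot\bs n,\,p\bs n)$, and the slip wall is given by the skew-symmetric matrix $Bu=(-\bs v\cdot\bs n,\,p\bs n)$.

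Let $V_h$ be the space of discontinuous piecewise polynomials on the active cells, either of total degree at most $k$ or of degree at most $k$ in each variable.
The numerical flux is
\[
\hat F_{\bs\nu}(u^-,u^+)=A_{\bs\nu}\{u\}+\tfrac12\Theta[u] .
\]
On the set $\cF^\circ$ of faces between active cells, $\Theta$ is any uniformly bounded symmetric matrix with $\Theta\ge|A_{\bs\nu}|$.
This covers the upwind and Rusanov fluxes.
Elsewhere we take $\Theta=\alpha I$, with any fixed $\alpha>\max_i\|A_i\|$, so that
\[
Z:=\tfrac12(\alpha I-A_{\tn})
\]
is positive definite on $\tG$.
The DG method with ghost state $g$ reads:
\begin{quote}
Find $u_h(t)\in V_h$ such that, for all $v\in V_h$,
\begin{subequations}\label{eq:dg}
\begin{equation}
(\partial_tu_h,v)_{\tO}+d_h(u_h,g;v)=(f,v)_{\tO}\;,
\end{equation}
where
\begin{equation}
d_h(u_h,g;v)=-(u_h,\cA v)_{\tO}+\sum_{e\in\cF^\circ}\avg{\hat F_{\bs\nu}(u_h^-,u_h^+),[v]}_e+\avg{\hat F_{\tn}(u_h,g),v}_{\tG}\;.
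\end{equation}
\end{subequations}
\end{quote}
Derivatives are taken cell by cell.
It remains to define $g$.

Fix a degree $N\ge k$, and suppose that no nonzero $q\in\cP^N$ vanishes on $\Sigma_a$.
For $v\in V_h$, let $\bar v_a=\Pi_av\in\cP^N$ be the weighted least-squares fit of its trace:
\begin{equation}\label{eq:fit}
\avg{Z\bar v_a,q}_{\Sigma_a}=\avg{Zv,q}_{\Sigma_a}\qquad\forall q\in\cP^N .
\end{equation}
Writing $\bar u_a=\Pi_au_h$, we introduce, for $q\in\cP^N$,
\begin{align*}
\rho_a(u_h;q)={}&\tfrac12(\cA\bar u_a,q)_{G_a}-\tfrac12(\bar u_a,\cA q)_{G_a}+\tfrac12\avg{B\bar u_a,q}_{\G_a}\\
&+\tfrac12\avg{\alpha(\bar u_a-u_h)-A_{\tn}u_h,q}_{\Sigma_a}
+\tfrac12\sum_{b\ne a}\avg{\alpha(\bar u_a-\bar u_b)+A_{\bs\nu_{ab}}\bar u_b,q}_{I_{ab}}\;,\\
l_a(q)={}&(f,q)_{G_a}+\tfrac12\avg{(B-A_{\bs n})u_D,q}_{\G_a}\;.
\end{align*}
Define also the lifting $L_a:\cP^N\to V_h$ and the uncorrected time derivative $z_h\in V_h$ by
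\[
(L_aq,v)_{\tO}=\avg{Zq,v}_{\Sigma_a}\;,\qquad
(z_h,v)_{\tO}=(f,v)_{\tO}-d_h(u_h,\bar u;v)\qquad\forall v\in V_h ,
\]
where $\bar u=\bar u_a$ on $\Sigma_a$.
The proposed ghost state is
\begin{subequations}\label{eq:ghost}
\begin{equation}\label{eq:ghostA}
g=\bar u_a-\lambda_a\qquad\text{on }\Sigma_a ,
\end{equation}
where the correction $\lambda_a\in\cP^N$ solves
\begin{equation}\label{eq:ghostB}
\avg{Z\lambda_a,q}_{\Sigma_a}+(\Pi_aL_a\lambda_a,q)_{G_a}=(\Pi_az_h,q)_{G_a}+\rho_a(u_h;q)-l_a(q)\qquad\forall q\in\cP^N .
\end{equation}
\end{subequations}

\begin{rem}
The systems~\eqref{eq:ghostB} are decoupled, their size does not depend on $h$, and their matrices do not depend on time.
Hence $g|_{\Sigma_a}$ is an explicit affine function of $u_h$ on $\omega_a$, on the neighboring cells and on the adjacent patches.
No unknown is added, and the mass matrix, volume terms and interior fluxes in~\eqref{eq:dg} are the usual ones.
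\end{rem}

\subsection{Main theoretical results}

The analysis rests on two geometric assumptions, with a constant $C_0$ independent of the grid.

\begin{assumption}\label{as:1}
Every cell of the layer lies within a distance $C_0h$ of $\G$, and each patch $\omega_a$ has at most $C_0h^{1-d}|\Sigma_a|$ cells.
\end{assumption}

\begin{assumption}\label{as:2}
Each patch is contained in an axis-parallel box $R_a$ such that $(\operatorname{diam}R_a)^{N+1}\le C_0h^{k+1}$ and
\begin{equation}\label{eq:norming}
|\Sigma_a|\,\max_{R_a}|q|^2\le C_0\|q\|_{\Sigma_a}^2\qquad\forall q\in\cP^N .
\end{equation}
\end{assumption}

\begin{rem}[validity of the assumptions]
The constant $C_0$ need not be small.
Both assumptions are verified in Section~\ref{sec:patches}.
\end{rem}

Since $\G$ is Lipschitz, Assumption~\ref{as:1} implies
\begin{equation}\label{eq:meas}
h^{-1}|G_a|+|\G_a|+\sum_{b\ne a}|I_{ab}|\le C|\Sigma_a|\;,\qquad\sum_a|\Sigma_a|\le C .
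\end{equation}
For $v\in V_h$, set $s_a(v)=\max_{R_a}(|\bar v_a|+h|\nabla\bar v_a|)$.
The sides of $R_a$ have length at least $h$.
Markov's inequality, \eqref{eq:norming}, \eqref{eq:fit} and the inverse trace inequality therefore give
\begin{equation}\label{eq:sa}
|\Sigma_a|\,s_a(v)^2\le C\|v\|^2_{\Sigma_a}\;,\qquad
\sum_a|\Sigma_a|\,s_a(v)^2\le Ch^{-1}\|v\|_{\tO}^2 .
\end{equation}

By a \emph{pair} we mean a cellwise smooth function $w$ on $\tO$, together with a smooth function $\bar w_a$ on each $R_a$.
A function $v\in V_h$ is regarded as a pair through~\eqref{eq:fit}.
A smooth function $u$ on $\mathbb R^d$ is regarded as a pair with $\bar u_a=u$, in analogy with the interpretation of the shift in~\cite{CLS}.
Let $\cF$ consist of three kinds of interfaces:
the faces in $\cF^\circ$;
the sets $\Sigma_a$, with $(w^-,w^+,\bs\nu)=(w,\bar w_a,\tn)$;
and the sets $I_{ab}$, $a<b$, with $(w^-,w^+,\bs\nu)=(\bar w_a,\bar w_b,\bs\nu_{ab})$.
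We abbreviate
\[
(w,v)_*=(w,v)_{\tO}+\sum_a(\bar w_a,\bar v_a)_{G_a}\;,\qquad
\avg{\bar w,\bar v}_\G=\sum_a\avg{\bar w_a,\bar v_a}_{\G_a}\;,\qquad
\avg{\cdot,\cdot}_\cF=\sum_{e\in\cF}\avg{\cdot,\cdot}_e\;,
\]
as well as $\|v\|_*^2=(v,v)_*$ and $|v|_J^2=\avg{\Theta[v],[v]}_\cF$.
Finally, we define
\begin{align}
a_h(w,v)={}&\tfrac12(\cA w,v)_*-\tfrac12(w,\cA v)_*+\tfrac12\avg{A_{\bs\nu}w^+,v^-}_\cF-\tfrac12\avg{A_{\bs\nu}w^-,v^+}_\cF\nonumber\\
&+\tfrac12\avg{\Theta[w],[v]}_\cF+\tfrac12\avg{B\bar w,\bar v}_\G\;,\label{eq:skew}\\
l_h(v)={}&(f,v)_{\tO}+\sum_al_a(\bar v_a)\;.\nonumber
\end{align}
The first line of~\eqref{eq:skew} is antisymmetric.
Integration by parts on the cells and~\eqref{eq:div} yield
\[
(\cA w,v)_*+(w,\cA v)_*=\avg{A_{\bs\nu}w^-,v^-}_\cF-\avg{A_{\bs\nu}w^+,v^+}_\cF+\avg{A_{\bs n}\bar w,\bar v}_\G\;,
\]
and hence two equivalent expressions:
\begin{align}
a_h(w,v)&=(\cA w,v)_*-\avg{A_{\bs\nu}[w],\{v\}}_\cF+\tfrac12\avg{\Theta[w],[v]}_\cF+\tfrac12\avg{(B-A_{\bs n})\bar w,\bar v}_\G\label{eq:strong}\\
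&=-(w,\cA v)_*+\avg{\hat F_{\bs\nu}(w^-,w^+),[v]}_\cF+\tfrac12\avg{(B+A_{\bs n})\bar w,\bar v}_\G\;.\label{eq:weak}
\end{align}

\begin{lemma}\label{lem:equiv}
Each system~\eqref{eq:ghostB} has a unique solution, and the scheme~\eqref{eq:dg}, \eqref{eq:ghost} is equivalent to
\begin{equation}\label{eq:galerkin}
(\partial_tu_h,v)_*+a_h(u_h,v)=l_h(v)\qquad\forall v\in V_h .
\end{equation}
\end{lemma}

\begin{proof}
Equip $\cP^N$ with the inner product $\avg{Z\cdot,\cdot}_{\Sigma_a}$.
Let $\mathsf G$ be the operator that represents $(\cdot,\cdot)_{G_a}$, and let $\mathsf T=\Pi_aL_a$.
Since
\[
\avg{Z\,\mathsf T\lambda,q}_{\Sigma_a}=\avg{Z\,L_a\lambda,q}_{\Sigma_a}=(L_a\lambda,L_aq)_{\tO}\;,
\]
both operators are self-adjoint and positive semidefinite.
The operator in~\eqref{eq:ghostB} is $I+\mathsf G\mathsf T$.
It has the same eigenvalues as $I+\mathsf T^{1/2}\mathsf G\mathsf T^{1/2}\ge I$, so it is invertible.

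Let now $u_h$ solve the scheme.
Since $\hat F_{\tn}(u_h,\bar u_a-\lambda_a)=\hat F_{\tn}(u_h,\bar u_a)+Z\lambda_a$, equation~\eqref{eq:dg} says that
\[
\partial_tu_h=z_h-\sum_bL_b\lambda_b .
\]
The function $L_b\lambda_b$ is supported in the active cells of $\omega_b$, so that $\Pi_aL_b=0$ for $b\neq a$.
Thus $\Pi_a\partial_tu_h=\Pi_az_h-\Pi_aL_a\lambda_a$.
Using~\eqref{eq:fit}, and then~\eqref{eq:ghostB} with $q=\bar v_a$, we obtain the key identity
\begin{equation}\label{eq:key}
\avg{Z\lambda_a,v}_{\Sigma_a}=\avg{Z\lambda_a,\bar v_a}_{\Sigma_a}=(\partial_t\bar u_a,\bar v_a)_{G_a}+\rho_a(u_h;\bar v_a)-l_a(\bar v_a) .
\end{equation}
Split the pair $v$ into its cell part and its polynomial parts.
Applying~\eqref{eq:weak} to the former and~\eqref{eq:skew} to the latter gives
\[
a_h(u_h,v)=d_h(u_h,\bar u;v)+\sum_a\rho_a(u_h;\bar v_a) .
\]
Inserting~\eqref{eq:key} in~\eqref{eq:dg} therefore yields~\eqref{eq:galerkin}.
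Both formulations determine $\partial_tu_h$ uniquely from $u_h$ and the data, so they are equivalent.
\end{proof}

\begin{thm}\label{thm:stab}
Under Assumptions~\ref{as:1} and~\ref{as:2}, we have $\|v\|_{\tO}\le\|v\|_*\le C\|v\|_{\tO}$ on $V_h$.
For $f=0$ and $u_D=0$, the solution of~\eqref{eq:dg}, \eqref{eq:ghost} satisfies
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|u_h\|_*^2=-|u_h|_J^2-\avg{B\bar u,\bar u}_\G\le0 .
\end{equation}
In particular, $\|u_h(t)\|_{\tO}\le C\|u_h(0)\|_{\tO}$ for all $t\ge0$.
Moreover, for any explicit Runge--Kutta method with $s$ stages and linear order $s\equiv3\pmod4$, there is $c>0$ such that $\|u_h^{n+1}\|_*\le\|u_h^n\|_*$ whenever $\Delta t\le ch$.
\end{thm}

\begin{proof}
By~\eqref{eq:meas} and~\eqref{eq:sa},
\[
\sum_a\|\bar v_a\|^2_{G_a}\le Ch\sum_a|\Sigma_a|s_a(v)^2\le C\|v\|_{\tO}^2 ,
\]
which proves the equivalence of norms.
Taking $v=u_h$ in~\eqref{eq:galerkin} and using~\eqref{eq:skew} gives~\eqref{eq:energy}.

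The same two estimates and the inverse inequalities on the cells give
\begin{equation}\label{eq:inverse}
h^2\|\cA v\|_*^2+h\big(\|v^-\|_\cF^2+\|v^+\|_\cF^2+\|\bar v\|_\G^2\big)\le C\|v\|_{\tO}^2\qquad\forall v\in V_h .
\end{equation}
Hence $|a_h(w,v)|\le Ch^{-1}\|w\|_*\|v\|_*$ on $V_h$.
The scheme thus has the form $\partial_tu_h=\mathsf Lu_h$, with $(\mathsf Lv,v)_*\le0$ and $\|\mathsf L\|_*\le C/h$.
By~\cite[Theorem~4.2]{SunShu}, the stated methods do not increase the norm for any such operator, provided that $\Delta t\,\|\mathsf L\|_*$ is below a positive constant depending only on $s$.
\end{proof}

\begin{rem}
Identity~\eqref{eq:energy} uses only the antisymmetry in~\eqref{eq:skew}, and not~\eqref{eq:div}.
It persists if the integrals over $G_a$, $\G_a$ and $I_{ab}=I_{ba}$ are replaced by arbitrary quadratures with nonnegative weights.
\end{rem}

We turn to the \textit{a priori} error estimate, denoting by $\pi_h$ the $L^2(\tO)$-projection onto $V_h$.

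\begin{thm}\label{thm:conv}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold.
Let the solution $u$ of~\eqref{eq:pde} be the restriction of a function in $C^1([0,t_*];C^{N+1}(\mathbb R^d))$ with finite norm $\mathcal N_u$, and let $u_h(0)=\pi_hu(0)$.
Then
\[
\|u(t)-u_h(t)\|_{\tO}\le C\,(1+t)\,h^{k+1/2}\,\mathcal N_u\;,\qquad0\le t\le t_* .
\]
\end{thm}

\begin{proof}
We may assume $\mathcal N_u=1$.
The pair $u$ has no jumps, so~\eqref{eq:strong} shows that it satisfies~\eqref{eq:galerkin} exactly.
Let $w=\pi_hu$, and consider the pairs $\eta=u-w$ and $\xi=u_h-w\in V_h$.
Galerkin orthogonality gives
\begin{equation}\label{eq:err}
\frac12\frac d{dt}\|\xi\|_*^2+\frac12|\xi|_J^2+\frac12\avg{B\bar\xi,\bar\xi}_\G=(\partial_t\eta,\xi)_*+a_h(\eta,\xi) .
\end{equation}

On the active cells, $|\eta|\le Ch^{k+1}$.
To bound $\bar\eta_a=u-\Pi_aw$, let $q$ be the Taylor polynomial of degree $N$ of $u$ at a point of $R_a$.
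By Assumption~\ref{as:2}, $|u-q|\le Ch^{k+1}$ on $R_a$.
Since the fit~\eqref{eq:fit} reproduces $q$, inequality~\eqref{eq:norming} yields
\[
\max_{R_a}|\Pi_aw-q|\le C|\Sigma_a|^{-1/2}\|w-q\|_{\Sigma_a}\le Ch^{k+1} .
\]
Thus $|\bar\eta_a|\le Ch^{k+1}$ on $R_a$.
The same bounds hold for $\partial_t\eta$, so that $|(\partial_t\eta,\xi)_*|\le Ch^{k+1}\|\xi\|_*$.

We estimate $a_h(\eta,\xi)$ from~\eqref{eq:weak}.
The cell term $(\eta,\cA\xi)_{\tO}$ vanishes, because $\cA\xi\in V_h$.
By~\eqref{eq:meas} and~\eqref{eq:sa}, the terms on the gap and on $\G$ are bounded by
\[
Ch^{k+1}\sum_a\big(h^{-1}|G_a|+|\G_a|\big)s_a(\xi)
\le Ch^{k+1}\Big(\sum_a|\Sigma_a|\Big)^{1/2}\Big(\sum_a|\Sigma_a|s_a(\xi)^2\Big)^{1/2}
\le Ch^{k+1/2}\|\xi\|_* .
\]
The interfaces in $\cF$ have total measure at most $C/h$, and $|A_{\bs\nu}|\le C\Theta$ on each of them.
The flux term is therefore bounded by $Ch^{k+1/2}|\xi|_J$.
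With Young's inequality, \eqref{eq:err} becomes
\[
\frac d{dt}\|\xi\|_*^2\le Ch^{k+1/2}\|\xi\|_*+Ch^{2k+1}\le Ch^{k+1/2}\big(\|\xi\|_*^2+h^{2k+1}\big)^{1/2} .
\]
As $\xi(0)=0$, it follows that $\|\xi(t)\|_*\le C(1+t)h^{k+1/2}$, and the triangle inequality gives the result.
\end{proof}

The order $k+1/2$ is the classical one for upwind DG methods on general body-fitted grids~\cite{JP,EG}.

\subsection{On the choice of the patches}\label{sec:patches}

We say that a $C^\infty$ boundary is of \emph{type $r$} if, for each coordinate function $x_j$ and at each point of $\G$, some derivative of $x_j|_\G$ of order between $1$ and $r$ is nonzero.
Necessarily $r\ge2$, since $x_j$ attains a maximum on $\G$.
Spheres and ellipsoids are of type $2$.
Every real-analytic boundary is of some type $r$.
Otherwise, by compactness, all derivatives of some $x_j|_\G$ would vanish at one point, and a whole component of $\G$ would lie in a hyperplane.

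\begin{thm}\label{thm:smooth}
Let $\G$ be of type $r$, and let $N=r(k+1)-1$.
For all sufficiently small $h$, the layer of the standard staircase has a partition that satisfies Assumptions~\ref{as:1} and~\ref{as:2}.
Its patches have diameter at most $Ch^{1/r}$.
Patches centered at points where $\bs n$ makes an angle at least $\epsilon$ with every coordinate axis have diameter at most $C_\epsilon h$.
\end{thm}

\begin{proof}
\emph{Step 1: a local length scale.}
For $\bs x\in\G$, choose $j$ with $|n_j(\bs x)|\ge d^{-1/2}$.
Call this direction vertical, and denote the other coordinates by a prime.
In a ball of fixed radius around $\bs x$, the domain lies on one side of a graph $y_j=\gamma(y')$, say below it.
Here $|\nabla\gamma|\le\Lambda:=\sqrt d$, and the higher derivatives of $\gamma$ are bounded uniformly in $\bs x$.
By the type condition and compactness,
\[
\sigma(\ell):=\sum_{1\le|\beta|\le r}|\partial^\beta\gamma(x')|\,\ell^{|\beta|}\ge c\,\ell^r\qquad(0<\ell\le1).
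\]
Let $D(y',\ell)$ denote a closed ball in $\mathbb R^{d-1}$.
By equivalence of norms, the oscillation on $D(x',\ell)$ of the Taylor polynomial of degree $r$ of $\gamma$ is comparable to $\sigma(\ell)$.
The remainder is $O(\ell^{r+1})$ and its gradient is $O(\ell^r)$.
Hence, for small $\ell$,
\begin{equation}\label{eq:osc}
\operatorname*{osc}_{D(x',\ell)}\gamma\ge c\,\sigma(\ell)\;,\qquad
\ell\max_{D(x',63\Lambda\ell)}|\nabla\gamma|\le C\sigma(\ell) .
\end{equation}
Set $c_1=d+1$ and $c_2=(c_1+3)(N+1)$.
Let $\ell=\ell(\bs x)$ be the smallest radius for which the oscillation in~\eqref{eq:osc} equals $c_2h$.
Then $c_2h\le2\Lambda\ell$ and $\sigma(\ell)\le Ch$, so that
\begin{equation}\label{eq:ell}
\sqrt d\,h\le\ell\le Ch^{1/r}\;,\qquad|\nabla\gamma|\le Ch/\ell\quad\text{on }D(x',63\Lambda\ell) .
\end{equation}
In particular, $\ell\le C_\epsilon h$ under the angle condition of the statement.

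\emph{Step 2: $N+1$ terraces.}
Near $\bs x$, the column of active cells over a point $y'$ ends with a horizontal surrogate face.
Its height $\tau(y')$ satisfies
\[
\gamma(y')-c_1h\le\tau(y')<\gamma(y') .
\]
Choose $y_0',\dots,y_N'\in D(x',\ell)$ at which the values $\gamma_i=\gamma(y'_i)$ are spaced by $(c_1+3)h$.
By~\eqref{eq:ell}, there is a fixed $c_3\in(0,1]$ such that $|\gamma-\gamma_i|\le h$ on $D(y_i',c_3\ell)$.
On that ball, $\tau$ takes values in $[\gamma_i-(c_1+1)h,\gamma_i+h]$.
These intervals are disjoint, and each contains at most $c_1+3$ grid levels.
We thus obtain distinct grid levels $\tau_0,\dots,\tau_N$ and sets $E_i\subset D(x',2\ell)$ with
\begin{equation}\label{eq:terrace}
E_i\times\{\tau_i\}\subset\tG\;,\qquad|E_i|\ge c\,\ell^{d-1} .
\end{equation}
The active cells carrying these faces lie within a horizontal distance $3\ell$ and a vertical distance $5\Lambda\ell$ of $\bs x$.
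They are therefore contained in the ball $\mathcal B(\bs x,9\Lambda\ell)$ of $\mathbb R^d$.

\emph{Step 3: the patches.}
By Vitali's covering lemma, there are points $\bs x_a\in\G$, with $\ell_a=\ell(\bs x_a)$, such that the balls $\mathcal B(\bs x_a,9\Lambda\ell_a)$ are disjoint and the balls $\mathcal B(\bs x_a,45\Lambda\ell_a)$ cover $\G$.
Each cell of the layer is contained in a ball of radius $2\sqrt d\,h$ centered on $\G$, and hence in some $\mathcal B(\bs x_a,54\Lambda\ell_a)$.
Assign to $\omega_a$ all cells of the layer contained in $\mathcal B(\bs x_a,9\Lambda\ell_a)$.
Assign each remaining cell to any $\omega_a$ such that $\mathcal B(\bs x_a,54\Lambda\ell_a)$ contains it.

By~\eqref{eq:ell}, $\omega_a$ lies in a box $R_a$ with horizontal sides $108\Lambda\ell_a$ and height at most $Ch$.
It therefore has at most $C(\ell_a/h)^{d-1}$ cells.
Together with~\eqref{eq:terrace}, this gives $c\,\ell_a^{d-1}\le|\Sigma_a|\le C\ell_a^{d-1}$, and Assumption~\ref{as:1} follows.
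Also, $(\operatorname{diam}R_a)^{N+1}\le Ch^{(N+1)/r}=Ch^{k+1}$.

\emph{Step 4: inequality~\eqref{eq:norming}.}
We use the multivariate Remez inequality~\cite{BG}: if $Q$ is a cube and $E\subset Q$ is measurable with $|E|\ge\theta|Q|$, then $\max_Q|q|\le C(d,N,\theta)\sup_E|q|$ for all polynomials $q$ of degree at most $N$.
Let $Q$ be the base of $R_a$ and $q\in\cP^N$.
On at least half of $E_i$, the function $|q(\cdot,\tau_i)|^2$ is at most twice its mean over $E_i$.
Applying the Remez inequality to that subset gives
\[
\max_Q|q(\cdot,\tau_i)|^2\le C\ell_a^{1-d}\|q\|_{\Sigma_a}^2\;,\qquad i=0,\dots,N .
\]
The levels $\tau_i$ are at least $h$ apart, and $R_a$ has height at most $Ch$.
Lagrange interpolation in the vertical variable thus bounds $\max_{R_a}|q|$ by $C\max_i\max_Q|q(\cdot,\tau_i)|$, which proves~\eqref{eq:norming}.
\end{proof}

Along a flat wall parallel to the grid, the standard staircase has no steps.
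They can be created by deactivating a few cells, which also removes the need for smoothness and for long patches.

\begin{thm}\label{thm:lip}
Let $\Om$ be any bounded Lipschitz domain, and let $N=k$.
For all sufficiently small $h$, there are a choice of active cells and a partition of the layer that satisfy Assumptions~\ref{as:1} and~\ref{as:2}, with patches of diameter at most $Ch$.
\end{thm}

\begin{proof}
Every point of $\G$ is the vertex of an open cone in $\Om$ of fixed aperture and height.
Let $\varrho$ be a large constant, and let $\{\bs x_a\}$ be a maximal $6\varrho h$-separated subset of $\G$.
Starting from the standard staircase, call $a$ \emph{good} if the surrogate faces of the active cells contained in $\mathcal B_a=\mathcal B(\bs x_a,2\varrho h)$ occupy at least $k+1$ distinct hyperplanes.
If $a$ is not good, deactivate all cells that meet the closed ball of center $\bs x_a$ and radius $\varrho h$.
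For large $\varrho$, this does not affect the faces associated with other indices.

We claim that $a$ is then good.
Consider the cap of the sphere $|\bs y-\bs x_a|=\varrho h$ cut out by the coaxial cone of half the aperture.
All cells containing a point $\bs y$ of the cap are inactive.
Move $\bs y$ radially outward by $2\sqrt d\,h$.
For large $\varrho$ and small $h$, a cell containing the new point lies in the cone and misses all the removed balls, so it is active.
Hence $\bs y$ is within $2\sqrt d\,h$ of a surrogate face, whose cell lies in $\mathcal B_a$.
The fraction of the sphere within $2\sqrt d\,h$ of a hyperplane tends to zero as $\varrho\to\infty$, uniformly in the hyperplane, whereas the cap is a fixed fraction of the sphere.
For $\varrho$ large enough, $k$ hyperplanes are therefore not sufficient, which proves the claim.

Assign to $\omega_a$ the cells of the layer contained in $\mathcal B_a$, and assign every other cell of the layer to a nearest $\bs x_a$.
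The patches have diameter at most $Ch$ and $|\Sigma_a|\ge h^{d-1}$, so Assumption~\ref{as:1} holds.
Let $R_a$ be the smallest box containing $\omega_a$.
A polynomial of degree at most $k$ that vanishes on $\Sigma_a$ is divisible by $k+1$ non-proportional affine functions, and is thus zero.
Consequently $\|\cdot\|_{\Sigma_a}$ is a norm on $\cP^k$.
Up to translation and scaling by $h$, there are only finitely many configurations $(R_a,\Sigma_a)$, so~\eqref{eq:norming} holds with a uniform constant.
\end{proof}

\subsection{On the elimination of cut cells}\label{sec:rays}

The coefficients in~\eqref{eq:ghostB} involve moments of $G_a$, $\G_a$ and $I_{ab}$.
For a smooth boundary, they can be replaced by integrals of Taylor shifts over the staircase and its edges.
Let $\phi$ be the signed distance to $\G$, negative in $\Om$, and extend the normal by $\bs n=\nabla\phi$.
The distance vector of the SBM is $\bs\delta=-\phi\,\bs n$.
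For $\tx\in\tG$ and $0\le\theta\le1$, set
\[
\bs X(\tx,\theta)=\tx+\theta\bs\delta(\tx)\;,\qquad
J(\tx,\theta)=(\bs n\cdot\tn)\det\big(I+\theta|\bs\delta|\,\nabla^2\phi(\tx)\big) ,
\]
and make the replacements
\begin{equation}\label{eq:rays}
\int_{G_a}\varphi\;\longrightarrow\;\int_{\Sigma_a}\int_0^1\varphi(\bs X)\,|\bs\delta|\,J\,d\theta\;,\qquad
\int_{\G_a}\varphi\;\longrightarrow\;\int_{\Sigma_a}\varphi(\tx+\bs\delta)\,J(\tx,1) .
\end{equation}
By~\eqref{eq:shift}, a fitted polynomial enters these integrals as $\mathsf S^N_{\theta\bs\delta}\bar v_a(\tx)$.

Each $(d-2)$-dimensional edge $\varepsilon$ of $\tG$ belongs to two or four surrogate faces.
We pair these faces, matching those of the same active cell if there are four.
Paired faces induce opposite orientations on $\varepsilon$.
We replace $I_{ab}$ by the ruled surfaces $\bs X(\varepsilon\times[0,1])$ of the pairs with one face in $\Sigma_a$ and the other in $\Sigma_b$.
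Their area element and normal $\bs\nu_{ab}$ are those of the parametrization, oriented as part of the boundary of the prism over the face in $\Sigma_a$.

\begin{thm}\label{thm:rays}
In the setting of Theorem~\ref{thm:smooth}, and for sufficiently small $h$, the scheme with these replacements is well defined, and $\|\cdot\|_*$ is a norm on $V_h$ uniformly equivalent to $\|\cdot\|_{\tO}$.
If $B$ is skew-symmetric, as for a slip wall, or if $\bs n\cdot\tn\ge0$ on $\tG$, the stability and error estimates of Theorems~\ref{thm:stab} and~\ref{thm:conv} hold unchanged.
In general, the bounds on $\|u_h(t)\|_{\tO}$ and $\|u(t)-u_h(t)\|_{\tO}$ hold with an additional factor $e^{Ct}$.
\end{thm}

\begin{proof}
Let $H=I+\theta|\bs\delta|\nabla^2\phi$, so that $H\bs n=\bs n$.
We have $\partial_\theta\bs X=|\bs\delta|\bs n$, and the derivative of $\bs X$ along a vector $\bs t$ tangent to a face is $H\bs t-\theta(\bs n\cdot\bs t)\bs n$.
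Hence the signed Jacobian of $\bs X$ is $|\bs\delta|J$, and the vector area element of $\bs X(\cdot,1)$ is $J(\cdot,1)\bs n$.
Stokes' theorem on $e\times[0,1]$, summed over the faces $e\subset\Sigma_a$, now gives~\eqref{eq:div}, because the lateral terms of paired faces of the same patch cancel.
Thus~\eqref{eq:strong} and~\eqref{eq:weak} remain valid.

Since $|\bs\delta|\le Ch$, the bounds~\eqref{eq:meas} hold for the total variations of the new measures.
These are supported within $Ch$ of $R_a$, and enlarging the boxes accordingly changes only the constant in Assumption~\ref{as:2}.

It remains to control the signs.
The inactive cell behind a surrogate face contains a point $\bs y$ with $\phi(\bs y)\ge0$, while $\phi(\bs y-h\tn)<0$.
Therefore $\tn\cdot\nabla\phi>0$ somewhere between these two points, and $\bs n\cdot\tn\ge-Ch$ on the face.
The negative parts of the two measures in~\eqref{eq:rays} thus have masses at most $Ch^2|\Sigma_a|$ and $Ch|\Sigma_a|$.

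In the proof of Lemma~\ref{lem:equiv} we then have $\mathsf G\ge-Ch^2$ by~\eqref{eq:norming}, and $0\le\mathsf T\le C/h$ by the inverse trace inequality.
So $I+\mathsf G\mathsf T$ is invertible for small $h$.
By~\eqref{eq:sa},
\[
\|v\|_*^2\ge(1-Ch)\|v\|_{\tO}^2\;,\qquad\avg{B\bar v,\bar v}_\G\ge-C\|v\|_{\tO}^2\qquad\forall v\in V_h ,
\]
and the last form is nonnegative if $B$ is skew-symmetric or $\bs n\cdot\tn\ge0$.
In those cases the proofs of Theorems~\ref{thm:stab} and~\ref{thm:conv} apply as written, with total variations in the upper bounds.
Otherwise, a term $C\|u_h\|_*^2$ or $C\|\xi\|_*^2$ is added to the differential inequalities, and Gronwall's lemma gives the factor $e^{Ct}$.
\end{proof}

\section{A shifted boundary correction for the compressible Euler equations}\label{sec:euler}

The mechanism of Lemma~\ref{lem:equiv} does not depend on linearity.
Consider the Euler equations $\partial_tU+\sum_i\partial_iF_i=0$ for an ideal gas with slip walls.
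Let $\rho$, $\bs v$, $p$ and $\gamma_0>1$ be the density, velocity, pressure and adiabatic exponent, and let
\[
\mathcal E=-\frac{\rho\log(p\rho^{-\gamma_0})}{\gamma_0-1}
\]
be the entropy.
We use the entropy variables $V=\mathcal E'(U)$ as unknowns, as in~\cite{HFM,Barth}.
For admissible states, that is for $\rho,p>0$, the matrix $U'(V)$ is symmetric positive definite, and $F_i=\nabla_V\psi_i$ with $\psi_i=\rho v_i$.

Let $\hat F_{\bs\nu}$ now be a consistent and conservative flux that is entropy stable in the sense of Tadmor~\cite{Tadmor}:
\[
[V]\cdot\hat F_{\bs\nu}(V^-,V^+)\ge[\bs\psi\cdot\bs\nu] .
\]
The wall flux $F^w=(0,p\bs n,0)$ satisfies $V\cdot F^w=\bs\psi\cdot\bs n$.
We use the sets of Section~\ref{sec:geom}, take $Z=I$ in~\eqref{eq:fit}, and write $\bar V_a=\Pi_aV$.
The scheme seeks $V(t)\in V_h$ such that, for all $w\in V_h$,
\begin{subequations}\label{eq:euler}
\begin{equation}\label{eq:eulerA}
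(\partial_tU(V),w)_{\tO}-\sum_i(F_i(V),\partial_iw)_{\tO}+\sum_{e\in\cF^\circ}\avg{\hat F_{\bs\nu},[w]}_e+\sum_a\avg{\hat F_{\tn}(V,\bar V_a)+\lambda_a,w}_{\Sigma_a}=0 ,
\end{equation}
where the flux corrections $\lambda_a\in\cP^N$ satisfy, for all $q\in\cP^N$,
\begin{align}
\avg{\lambda_a,q}_{\Sigma_a}={}&(\partial_tU(\bar V_a),q)_{G_a}-\sum_i(F_i(\bar V_a),\partial_iq)_{G_a}+\avg{F^w(\bar V_a),q}_{\G_a}\nonumber\\
&-\avg{\hat F_{\tn}(V,\bar V_a),q}_{\Sigma_a}+\sum_{b\ne a}\avg{\hat F_{\bs\nu_{ab}}(\bar V_a,\bar V_b),q}_{I_{ab}}\;.\label{eq:eulerB}
\end{align}
\end{subequations}

\begin{prop}
Let Assumption~\ref{as:2} hold, and suppose that all states occurring in~\eqref{eq:euler} stay in a compact set of admissible states.
Then each $\lambda_a$ is determined by $V$ through an invertible linear system on $\cP^N$.
The total mass and energy are conserved, the gap being included, and
\[
\frac d{dt}\Big(\int_{\tO}\mathcal E(U(V))+\sum_a\int_{G_a}\mathcal E(U(\bar V_a))\Big)\le0 .
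\]
\end{prop}

\begin{proof}
Eliminate $\partial_tV$ from~\eqref{eq:eulerB} by means of~\eqref{eq:eulerA}.
As in Lemma~\ref{lem:equiv}, this gives the operator $I+\mathsf G\mathsf T$, where the products on $G_a$ and $\tO$ now carry the positive definite weights $U'(\bar V_a)$ and $U'(V)$.
It is invertible for the same reason.
Since $\avg{\lambda_a,w}_{\Sigma_a}=\avg{\lambda_a,\bar w_a}_{\Sigma_a}$, the two equations combine into
\[
(\partial_tU,w)_*-\sum_i(F_i,\partial_iw)_*+\avg{\hat F_{\bs\nu},[w]}_\cF+\avg{F^w,\bar w}_\G=0 .
\]
Constant test functions give the conservation laws.
For $w=V$, the relation $F_i=\nabla_V\psi_i$ and~\eqref{eq:div} yield
\[
\sum_i(F_i,\partial_iV)_*=\avg{[\bs\psi\cdot\bs\nu],1}_\cF+\avg{\bs\psi(\bar V)\cdot\bs n,1}_\G\;.
\]
The terms on $\G$ cancel, and those on $\cF$ have the required sign.
\end{proof}

Here the gap integrals depend on the solution and cannot be precomputed.
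We claim neither an error estimate nor the preservation of admissibility for this scheme.

\section{Summary}\label{sec:summary}

We have constructed polynomial corrections of arbitrary order that act only through the flux on a Cartesian staircase, and proved that they are energy stable and convergent for linear symmetric hyperbolic systems, including acoustics with curved slip walls.
This answers the question raised in~\cite{C3}, provided that a correction may use several cells.
With one cell, the answer at high order is negative already in one dimension.
The steps of the staircase, identified in~\cite{C3} as the source of the instability, are also what allows traces to determine the shifted polynomials.

Some limitations remain.
The Lax--Friedrichs coefficient on the surrogate faces is taken strictly larger than the wave speeds.
On the standard staircase, the fitted degree exceeds $k$, the error estimate needs correspondingly more regularity, and the patches are long near points of tangency with the grid.
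Flat walls parallel to the grid are covered only after some cells are deactivated.
Finally, the constants have not been optimized and no computations are reported, so the practical size of the patches and of the time step remains to be assessed.

\begin{thebibliography}{99}

\bibitem{ACS} N.M. Atallah, C. Canuto, G. Scovazzi, The high-order shifted boundary method and its analysis, Comput. Methods Appl. Mech. Engrg. 394 (2022).

\bibitem{BVM} S. Badia, F. Verdugo, A.F. Mart\'in, The aggregated unfitted finite element method for elliptic problems, Comput. Methods Appl. Mech. Engrg. 336 (2018).

\bibitem{Barth} T.J. Barth, Numerical methods for gasdynamic systems on unstructured meshes, in: An Introduction to Recent Developments in Theory and Numerics for Conservation Laws, Springer, 1999.

\bibitem{Birke} G. Birke, C. Engwer, S. May, L. Petri, H. Ranocha, An energy-preserving domain of dependence stabilization for the linear wave equation on cut-cell meshes, arXiv:2601.19877.

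\bibitem{BDT} J.H. Bramble, T. Dupont, V. Thom\'ee, Projection methods for Dirichlet's problem in approximating polygonal domains with boundary-value corrections, Math. Comp. 26 (1972).

\bibitem{BG} Yu.A. Brudnyi, M.I. Ganzburg, On an extremal problem for polynomials in $n$ variables, Math. USSR Izv. 7 (1973).

\bibitem{Burman} E. Burman, A penalty-free nonsymmetric Nitsche-type method for the weak imposition of boundary conditions, SIAM J. Numer. Anal. 50 (2012).

\bibitem{C1} M. Ciallella, Stability analysis of discontinuous Galerkin with a high order embedded boundary treatment for linear hyperbolic equations, arXiv:2510.23231.

\bibitem{C2} M. Ciallella, Minimization-based embedded boundary methods as polynomial corrections: a stability study of discontinuous Galerkin for hyperbolic equations, 2026.

\bibitem{C3} M. Ciallella, High-order polynomial corrections for embedded curved boundaries in discontinuous Galerkin methods for hyperbolic systems: from staircase instabilities to a gap method, arXiv:2611.32522.

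\bibitem{CGLR} M. Ciallella, E. Gaburro, M. Lorini, M. Ricchiuto, Shifted boundary polynomial corrections for compressible flows: high order on curved domains using linear meshes, Appl. Math. Comput. 441 (2023).

\bibitem{Gap} J.H. Collins, K. Li, A. Lozinski, G. Scovazzi, Gap-SBM: a new conceptualization of the shifted boundary method with optimal convergence for the Neumann and Dirichlet problems, 2026.

\bibitem{CLS} J.H. Collins, A. Lozinski, G. Scovazzi, A penalty-free Shifted Boundary Method of arbitrary order, Comput. Methods Appl. Mech. Engrg. 417 (2023), arXiv:2306.12706.

\bibitem{Costa} R. Costa, S. Clain, R. Loub\`ere, G.J. Machado, Very high-order accurate finite volume scheme on curved boundaries for the two-dimensional steady-state convection--diffusion equation with Dirichlet condition, Appl. Math. Model. 54 (2018).

\bibitem{EG} A. Ern, J.-L. Guermond, Discontinuous Galerkin methods for Friedrichs' systems. I. General theory, SIAM J. Numer. Anal. 44 (2006).

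\bibitem{Fr} K.O. Friedrichs, Symmetric positive linear differential equations, Comm. Pure Appl. Math. 11 (1958).

\bibitem{Gant} F.R. Gantmacher, The Theory of Matrices, Vol.~2, Chelsea, 1959.

\bibitem{GSM} C. G\"urkan, S. Sticko, A. Massing, Stabilized cut discontinuous Galerkin methods for advection-reaction problems, SIAM J. Sci. Comput. 42 (2020).

\bibitem{HFM} T.J.R. Hughes, L.P. Franca, M. Mallet, A new finite element formulation for computational fluid dynamics: I, Comput. Methods Appl. Mech. Engrg. 54 (1986).

\bibitem{JL} A. Johansson, M.G. Larson, A high order discontinuous Galerkin Nitsche method for elliptic problems with fictitious boundary, Numer. Math. 123 (2013).

\bibitem{JP} C. Johnson, J. Pitk\"aranta, An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation, Math. Comp. 46 (1986).

\bibitem{LSZ} T. Li, C.-W. Shu, M. Zhang, Stability analysis of the inverse Lax--Wendroff boundary treatment for high order upwind-biased finite difference schemes, J. Comput. Appl. Math. 299 (2016).

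\bibitem{Liu} Y. Liu, A merged-cell discontinuous Galerkin method for scalar conservation laws on curved domains, arXiv:2609.32107.

\bibitem{MS} A. Main, G. Scovazzi, The shifted boundary method for embedded domain computations. Part I: Poisson and Stokes problems, J. Comput. Phys. 372 (2018).

\bibitem{Petri} L. Petri, G. Birke, C. Engwer, H. Ranocha, The domain-of-dependence stabilization for cut-cell meshes is fully discretely stable, arXiv:2508.05372.

\bibitem{Song} T. Song, A. Main, G. Scovazzi, M. Ricchiuto, The shifted boundary method for hyperbolic systems: embedded domain computations of linear waves and shallow water flows, J. Comput. Phys. 369 (2018).

\bibitem{SunShu} Z. Sun, C.-W. Shu, Strong stability of explicit Runge--Kutta time discretizations, SIAM J. Numer. Anal. 57 (2019).

\bibitem{Tadmor} E. Tadmor, The numerical viscosity of entropy stable schemes for systems of conservation laws. I, Math. Comp. 49 (1987).

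\bibitem{TS} S. Tan, C.-W. Shu, Inverse Lax--Wendroff procedure for numerical boundary conditions of conservation laws, J. Comput. Phys. 229 (2010).

\bibitem{TWC} C.G. Taylor, L.C. Wilcox, J. Chan, An energy stable high-order cut cell discontinuous Galerkin method with state redistribution for wave propagation, J. Comput. Phys. 521 (2025).

\end{thebibliography}

\end{document}
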